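\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tam}{Tam}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\tors}{\mathrm{tors}}

\begin{document}

\begin{center}
{\large Class groups and Selmer groups for arbitrary isogenies}
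\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.2in}

\noindent
{\bf Abstract.}
Schaefer compared the Selmer group of an isogeny with a group built from the
class group of the field of definition of its kernel, assuming that the kernel
is cohomologically trivial. We remove this assumption. For any abelian variety
over a number field we bound the index of the intersection in each of the two
groups, for all isogenies at once. A new local term appears at the primes
dividing the degree, and we determine it exactly outside a fixed finite set of
primes. It follows that for all but finitely many $p$ the group coming from
the class group lies inside the $p$-Selmer group, and that for every $p$ the
same holds for the $p^n$-Selmer groups up to bounded index. Examples show that
none of the factors in our bounds can be omitted.

\section{Introduction}

Selmer groups and duals of ideal class groups are both cut out of Galois
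cohomology by local conditions, and at most primes the conditions agree. So
one can try to bound each group in terms of the other. Schaefer \cite{Sc} did
this for abelian varieties of any dimension, under a cohomological assumption
that excludes many isogenies. In this paper we find out what is true without
that assumption.

Let $A$ be an abelian variety of dimension $g\geq 1$ over a number field $K$
and let $\phi:A\to A'$ be an isogeny of degree $d$ defined over $K$. Put
$M=A[\phi]$, $L=K(M)$ and $G=\Gal(L/K)$. The restriction map sends the Selmer
group $S^\phi$ to $\Hom_G(\Gal(\overline L/L),M)$. By class field theory the
everywhere unramified homomorphisms form the subgroup
\[
C^\phi=\Hom_G(\Cl(L),M).
\]
Let $I^\phi=C^\phi\cap\res S^\phi$. Assuming that $H^1(G',M)=H^2(G',M)=0$ for
every subgroup $G'$ of $G$, Schaefer \cite[theorem 4.1]{Sc} embeds
$S^\phi/I^\phi$ and $C^\phi/I^\phi$ in products of local groups, which he
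computes. His computation shows that $[C^\phi:I^\phi]$ then divides the
product of the Tamagawa numbers of $A$, a number independent of $\phi$. The
assumption holds for multiplication by 2 on an elliptic curve. It fails for
multiplication by an odd prime $p$ as soon as $p$ divides $\#G$, and so for
all large $p$ if the curve has no complex multiplication.

One might hope that $[C^\phi:I^\phi]$ is bounded independently of $\phi$ with
no assumption at all. We will see that this is false for every $A$, and we
will identify the reason. For a finite prime $v$ of $K$ let $G_v$ and $G_v^0$
be the decomposition and inertia groups in $G$ of a prime above $v$, and put
\[
R_v=\Hom_{G_v}\bigl(G_v^0,\;A(K_v^{\unr})[\phi]\bigr).
\]
Let $R^\phi$ be the product of the $R_v$ over the primes $v\mid d$ of good
reduction that are unramified over $\Q$ and do not divide 6. Let $\omega$ be
the number of distinct prime factors of $d$. We prove in
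theorem~\ref{main} that there is an integer $c$, depending only on $A$ and
$K$, such that for {\em every} isogeny $\phi$
\[
[\res S^\phi:I^\phi]\leq c\,d^{[K:\Q]/2}
\qquad\mbox{and}\qquad
[C^\phi:I^\phi]\ \mbox{ divides }\ c^{\omega^2}\,\#R^\phi .
\]
When $d$ is prime to $c$ there is an injection
$C^\phi/I^\phi\hookrightarrow R^\phi$, and we describe its image. Each factor
of $R^\phi$ has order bounded independently of $\phi$, and $R^\phi$ is trivial
when $M$ has prime exponent. In particular
\[
\Hom_G\bigl(\Cl(K(A[p])),A[p]\bigr)\subseteq S^p
\quad\mbox{for all but finitely many primes }p,
\]
and for every prime $p$ the index $[C^{p^n}:I^{p^n}]$ is bounded as $n$ grows.
Nothing is assumed about the reduction of $A$, its endomorphisms or its Galois
representations. We describe the prime factors of $c$, but we do not estimate
its size.

Several authors have worked on this comparison. The bounds of Brumer and
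Kramer \cite{BrK} for the 2-map have been sharpened and extended to
hyperelliptic and superelliptic Jacobians \cite{Li,YY,BPT,Wa}.
\v{C}esnavi\v{c}ius \cite{Ce} compared $S^{p^n}$ with the class group of $K$
when $A[p^n]$ has a subgroup or a filtration made of constant and
multiplicative groups. Ohshita \cite{Oh} used Selmer groups to bound the class
number of $K(A[p^n])$ from below when $A[p]$ is absolutely irreducible; see
also Dainobu \cite{Da}. Our first bound goes in this direction and is proved
by the same kind of argument. The second bound is the harder one. Prasad and
Shekhar \cite{PS} bounded $C^p$ from above by $S^p$ and local terms for
elliptic curves over $\Q$ with good reduction at $p$ and irreducible
$p$-torsion, under further local conditions. Under hypotheses of a similar
kind, Hiranouchi and Ohshita \cite{HO} compared a quotient of the class group
of $\Q(E[p^n])$ with a fine Selmer group over $\Q(\mu_{p^n})$, up to bounded
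error.

The difficulty in the second bound lies at the primes dividing $d$. A class
can be ramified over $K_v$ and become unramified over $LK_v$, and we have to
decide whether it comes from a local point. In section~\ref{formal} we reduce
the comparison to local questions and bound the cohomology of $G$. In
section~\ref{local} we answer the local questions. The main step shows, for
$p\geq5$ and in any dimension, that certain classes which are split by the
points of a finite flat group scheme are themselves flat. In
section~\ref{global} we assemble the main theorem. In section~\ref{nmap} we
specialize to multiplication by $n$ and give three examples. The first shows
that, for every $A$, the injection into $R^\phi$ can be an isomorphism of
arbitrarily large groups. The second shows that $R^\phi$ also contributes for
isogenies of prime power degree. The third shows that the exponent $\omega^2$
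has the right order of growth.

\section{Selmer groups and class groups}
\label{formal}

We keep the notation of the introduction. We write $\cG_F$ for the absolute
Galois group of a field $F$, and $X_p$ for the $p$-primary part of a torsion
abelian group $X$. We have the exact sequence
\begin{equation}\label{infres}
0\to H^1(G,M)\to H^1(K,M)\stackrel{\res}{\longrightarrow}\Hom_G(\cG_L,M)
\to H^2(G,M).
\end{equation}
For each prime $v$ of $K$ define two subgroups of $H^1(K_v,M)$ by
\[
S_v=\ker\bigl(H^1(K_v,M)\to H^1(K_v,A)\bigr),\qquad
U_v=\ker\bigl(H^1(K_v,M)\to H^1(LK_v^{\unr},M)\bigr),
\]
where $K_v^{\unr}=K_v$ if $v$ is infinite. Thus
$S_v\cong A'(K_v)/\phi A(K_v)$. If $v\nmid d$ is a finite prime of good
reduction, then both groups equal the group $H^1_{\unr}(K_v,M)$ of unramified
classes. The Selmer group $S^\phi$ consists of the global classes that lie in
every $S_v$. Let $U^\phi$ consist of the global classes that lie in every
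$U_v$. Then $U^\phi=\res^{-1}(C^\phi)$ and so
$I^\phi=\res(U^\phi\cap S^\phi)$.

Let $M^*$ be the Cartier dual of $M$. Let $D^\phi$ be the finite group of
classes in $H^1(K,M^*)$ that are orthogonal to $U_v\cap S_v$ under the local
Tate pairing for every $v$.

\begin{lemma}\label{reduce}
The index $[\res S^\phi:I^\phi]$ equals $[S^\phi:U^\phi\cap S^\phi]$ and
divides $\prod_v[S_v:U_v\cap S_v]$. The index $[C^\phi:I^\phi]$ divides
$\#H^2(G,M)\prod_v[U_v:U_v\cap S_v]$. If $H^1(G,M)=H^2(G,M)=0$, then there is
an exact sequence
\[
0\to I^\phi\to C^\phi\to\prod_v U_v/(U_v\cap S_v)\to\Hom(D^\phi,\Q/\Z),
\]
where the last map is the sum of the local pairings.
\end{lemma}

\begin{proof}
The kernel of $\res$ lies in $U^\phi$, which gives the equality. Localization
embeds $S^\phi/(U^\phi\cap S^\phi)$ and $U^\phi/(U^\phi\cap S^\phi)$ in the
products of their local analogues. By (\ref{infres}), the group
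$C^\phi/\res U^\phi$ embeds in $H^2(G,M)$. This gives the two divisibilities.
Under the last hypothesis $\res$ identifies $U^\phi$ with $C^\phi$, and the
sequence is Poitou--Tate duality for the local conditions
$U_v\cap S_v\subseteq U_v$ (see \cite[theorem 2.3.4]{MR}).
\end{proof}

We control the cohomology of $G$ with homotheties, as is usual in Kummer
theory. A theorem of Serre (\cite{Se}, see \cite[th\'eor\`eme 3]{Wi}) gives an
integer $e\geq1$, depending on $A$ and $K$, such that for every
$u\in\widehat\Z^\times$ some element of $\cG_K$ acts on all torsion points of
$A$ as multiplication by $u^e$.

\begin{lemma}\label{cohom}
There are positive integers $n_0$ and $k_0$, depending only on $A$ and $K$,
such that $n_0$ kills $H^1(G,M)$ and $H^2(G,M)$, and $\#H^2(G,M)$ divides
$n_0^{k_0\omega^2}$. The kernel of $\res$ on $S^\phi$ has order dividing
$n_0^{2g}\,\#S^{n_0}$.
\end{lemma}

\begin{proof}
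An element of $G$ acting as $u^e$ is central, so $u^e-1$ kills $H^i(G,M)$. The
elements $u^e-1$ generate a non-zero ideal in each $\Z_p$, and the unit ideal
if $p-1\nmid e$. This gives $n_0$.

Fix $p\mid n_0$ and let $P$ be a Sylow $p$-subgroup of $G$. For a pro-$p$
group $Q$ write $h_i(Q)=\dim H^i(Q,\F_p)$. The group $H^2(G,M)_p$ embeds in
$H^2(P,M_p)$. A minimal free resolution of $\Z_p$ over the local ring
$\Z_p[P]$ exhibits the latter as a subquotient of a sum of $h_2(P)$ copies of
$M_p$. So $H^2(G,M)_p$ is generated by $2g\,h_2(P)$ elements, and it is enough
to show that $h_2(P)=O(\omega^2)$. For a normal subgroup $Q'$ of a finite
$p$-group $Q$, the Hochschild--Serre spectral sequence gives
\begin{equation}\label{HS}
h_n(Q)\leq\sum_{i+j=n}h_i(Q/Q')\,h_j(Q').
\end{equation}

Let $P'$ be the kernel of the action of $P$ on $M_p$. For $\ell\neq p$, a
$p$-subgroup of $\Aut(M_\ell)$ acts faithfully on $M_\ell/\ell M_\ell$, and by
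monomial matrices in a suitable basis over $\overline\F_\ell$. It therefore
has a subnormal series with at most $\kappa=2g+(2g)!$ quotients, all cyclic.
Hence $P'$ has such a series with at most $\kappa\omega$ quotients, and
(\ref{HS}) gives $h_1(P')\leq\kappa\omega$ and $h_2(P')\leq(\kappa\omega)^2$.

The group $P/P'$ is isomorphic to a quotient $\mathcal P/\mathcal N$ of a
fixed Sylow pro-$p$ subgroup $\mathcal P$ of $\Gal(K(A[p^\infty])/K)$. As
$\mathcal P$ is $p$-adic analytic, it is finitely presented and there is a
number $\rho$ such that each of its closed subgroups is generated by $\rho$
elements (see \cite{DDMS}). So $h_1(P/P')\leq\rho$, and the
inflation-restriction sequence gives $h_2(P/P')\leq\rho+h_2(\mathcal P)$. Now
(\ref{HS}) gives $h_2(P)=O(\omega^2)$.

Finally, the kernel of $\res$ on $S^\phi$ lies in $S^\phi[n_0]$. Map this
group to $H^1(K,A_{\tors})$. Its image lies in the image of $S^{n_0}$. Its
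kernel is a subquotient of $A'(K)_{\tors}$ killed by $n_0$, and so has order
dividing $n_0^{2g}$.
\end{proof}

\section{Local computations}
\label{local}

We first compute $U_v/(U_v\cap S_v)$ at the primes of good reduction that are
unramified over $\Q$ and have residue characteristic $p\geq5$. We then bound
it at all other primes.

\subsection{A lemma on finite groups}

In characteristic zero one can differentiate a cocycle along a Lie algebra;
we will do so in theorem~\ref{bounded}. Here we construct a substitute for the
Lie algebra of a finite inertia group out of its tame quotient.

Let $p\geq5$, $q=p^r$ and $\Delta=\F_q^\times$. Let $W$ be the ring of Witt
vectors of $\F_q$, with Frobenius $\sigma$, and let $\psi:\Delta\to W^\times$
be the Teichm\"uller character. For $a=(a_0,\ldots,a_{r-1})\in\Z^r$ write
$\psi^a$ for $\psi$ raised to the power $\sum a_ip^i$. Put $B=\{-1,0,1\}^r$.
Then
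\begin{equation}\label{digits}
a,a',a''\in B\ \mbox{ and }\ \psi^a\psi^{a'}=\psi^{a''}
\quad\mbox{imply}\quad a+a'=a''.
\end{equation}
Indeed, the entries $n_i$ of $a+a'-a''$ satisfy $|n_i|\leq3\leq p-2$. So
$\sum n_ip^i$ is a multiple of $q-1$ of absolute value less than $q-1$. It is
therefore zero, and then every $n_i$ is zero.

Choose $w\in W$ whose conjugates reduce to a basis of $\F_q$ over $\F_p$, and
put $\lambda(a)=\sum a_i\sigma^i(w)$. This is a unit for every non-zero
$a\in B$. Define
\[
\tau=\frac1{q-1}\sum_{\delta\in\Delta}\sum_{a\in B}
\lambda(a)\,\psi^a(\delta)^{-1}\,\delta .
\]
Applying $\sigma$ shifts $a$ cyclically, so $\tau\in\Z_p[\Delta]$. For
$a\in B$, the element $\tau$ acts on a $\psi^a$-eigenvector as $\lambda(a)$.

Let $\Gamma=P\rtimes\Delta$ with $P$ a finite $p$-group, and put
$\Lambda=\Z_p[\Gamma]$. Let $X$ be a $\Lambda$-module of finite order such
that every character of $\Delta$ in $X\otimes W$ is a $\psi^a$ with
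$a\in\{0,1\}^r$. Conjugation makes $\cE=\End_{\Z_p}(X)$ a $\Lambda$-module,
and we denote this action by $*$. Let $\Theta\in\cE$ be the action of $\tau$
on $X$, and put
\[
\fh=\Lambda*\Theta\subseteq\cE .
\]
The element $\Theta$ is fixed by $\Delta$. The characters of $\Delta$ in
$\cE\otimes W$ are among the $\psi^a$ with $a\in B$, and since $\lambda$ is
additive,
\begin{equation}\label{ad}
[\Theta,z]=\tau*z\qquad\mbox{for all }z\in\cE .
\end{equation}

\begin{lemma}\label{group}
Let $X'$ be a submodule of $X$ on which $P$ acts faithfully. Then every
element of $\fh$ that vanishes on $X'$ is fixed by $\Delta$.
\end{lemma}

\begin{proof}
Let $\fa=\sum_{\beta\in P}(\beta-1)\Z_p[\Delta]$ be the kernel of
$\Lambda\to\Z_p[\Delta]$. Define two-sided ideals by $\fa_1=\fa$ and
$\fa_{j+1}=p\fa_j+\fa\fa_j$, so that $\fa_i\fa_j\subseteq\fa_{i+j}$. Put
$\fh_j=\fa_j*\Theta$. Then $\fh=\Z_p\Theta+\fh_1$. Also $\fh_j=0$ for large
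$j$, since $p$ and $\fa$ kill the composition factors of $\cE$.

Let $\fb_j$ be the set of elements of $\fa_j$ that are congruent modulo
$\fa_{j+1}$ to $\gamma-1$ for some $\gamma\in P$. If $\gamma-1$ and
$\gamma'-1$ lie in $\fa_j$ and $\beta\in P$, then
\begin{align*}
(\gamma-1)+(\gamma'-1)&\equiv\gamma\gamma'-1 \pmod{\fa_{j+1}},\\
p(\gamma-1)&\equiv\gamma^p-1 \pmod{\fa_{j+2}},\\
\beta\gamma\beta^{-1}-\gamma&\equiv\beta\gamma\beta^{-1}\gamma^{-1}-1
\pmod{\fa_{j+2}}.
\end{align*}
So $\fb_j$ is a $\Z_p$-module, stable under conjugation by $\Gamma$, and for
$y\in\fb_j$ both $py$ and $\beta y\beta^{-1}-y$ lie in $\fb_{j+1}$.

\smallskip
{\em Step 1. For each $x\in\fh_j$ there is a $y\in\fb_j$ with $[x,z]=y*z$ for
all $z\in\cE$.}

If $y$ works for $x$, then $py$ works for $px$ and $\beta y\beta^{-1}-y$ works
for $\beta*x-x$. Such elements span $\fh_{j+1}$ as $x$ ranges over $\fh_j$. By
induction we may therefore assume that $j=1$ and $x=\gamma*\Theta-\Theta$ with
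$\gamma\in P$. By (\ref{ad}), the map $z\mapsto[x,z]$ is the action of
\[
\gamma\tau\gamma^{-1}-\tau=(\gamma-1)\tau-\tau(\gamma-1)+b,\qquad b\in\fa_2 .
\]
Tensor with $W$. For $a\in B$ let $x_a$, $y_a$ and $b_a$ be the
$\psi^a$-components of $x$, $\gamma-1$ and $b$ under conjugation by $\Delta$.
Then $x=\sum_{a\in B}x_a$, the elements $y_a$ and $b_a$ lie in
$\fb_1\otimes W$, and
\[
[x_a,z]=(y_a\tau-\tau y_a+b_a)*z .
\]
Let $z$ have character $\psi^{a'}$ with $a'\in B$. If $y_a*z\neq0$, then its
character $\psi^a\psi^{a'}$ occurs in $\cE\otimes W$, so $a+a'\in B$ by
(\ref{digits}) and $\tau$ acts on $y_a*z$ as $\lambda(a)+\lambda(a')$. In all
cases we get $(y_a\tau-\tau y_a)*z=-\lambda(a)\,y_a*z$. Thus $z\mapsto[x,z]$
is the action of $\sum_{a\in B}(b_a-\lambda(a)y_a)\in\fb_1\otimes W$. Applying
a $\Z_p$-linear retraction $W\to\Z_p$, we see that it is the action of an
element of $\fb_1$.

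\smallskip
{\em Step 2. For each $x\in\fh_1$, some $P$-conjugate of $\Theta+x$ is fixed
by $\Delta$.}

Let $\epsilon\in\Z_p[\Delta]$ be the idempotent of the trivial character, and
suppose that $(1-\epsilon)*x\in\fh_j$. Since $\tau$ is bijective on
$(1-\epsilon)*\fh_j$, there is a $u\in\fh_j$ with $\tau*u=(1-\epsilon)*x$. By
step 1 there is a $\gamma\in P$ with $\gamma-1\in\fa_j$ and
\[
(\gamma-1)*\Theta\equiv[u,\Theta]=-(1-\epsilon)*x\pmod{\fh_{j+1}}.
\]
We also have $(\gamma-1)*x\in\fh_{j+1}$. So $\gamma*(\Theta+x)=\Theta+x'$ with
$x'\equiv\epsilon*x$ modulo $\fh_{j+1}$. Hence $x'\in\fh_1$ and
$(1-\epsilon)*x'\in\fh_{j+1}$. Start with $j=1$ and repeat until $\fh_j=0$.

\smallskip
{\em Step 3.} Let $x\in\fh$ vanish on $X'$. Replacing $x$ by
$(1-\epsilon)*x$, we may assume that $x\in\fh_1$ and $\epsilon*x=0$, and we
must show that $x=0$. Choose $\gamma\in P$ such that $\gamma*(\Theta+x)$ is
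fixed by $\Delta$. On $X'$ the operator $\Theta'=\gamma\Theta\gamma^{-1}$ then
commutes with $\Delta$, and hence with $\Theta$. Both operators are killed by
the polynomial with roots $\lambda(a)$ for $a\in\{0,1\}^r$, and these roots
are distinct modulo $p$. So $X'\otimes W$ is a direct sum of simultaneous
eigenspaces, and on each of them $\Theta'-\Theta$ is zero or a unit. But
$\Theta'-\Theta$ is nilpotent, being the action of an element of $\fa$.
Therefore $\Theta'=\Theta$ on $X'$.

It follows that $\gamma$ preserves these eigenspaces, which are the
eigenspaces of $\Delta$. So $\gamma$ commutes with $\Delta$ on $X'$. Since $P$
acts faithfully on $X'$, it commutes with $\Delta$ in $\Gamma$. Then
$\Theta+x$ is itself fixed by $\Delta$, and $x=\epsilon*x=0$.
\end{proof}

\subsection{Good reduction over an unramified field}

We continue to assume that $p\geq5$. Let $F_0$ be the completion of
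$\Q_p^{\unr}$, let $\cO_0$ be its ring of integers and put $\cI=\cG_{F_0}$.
Call a finite $\cI$-module {\em flat} if it is the group of points of a finite
flat commutative group scheme over $\cO_0$. We need two sets of known facts.

The first is due to Raynaud \cite[\S\S 3.3, 3.4]{Ra}. The functor from group
schemes to flat modules is fully faithful. Subquotients of flat modules are
flat, and a short exact sequence of flat modules comes from one of group
schemes. Tame inertia acts on a simple flat module of $p$-power order through
products of distinct fundamental characters. For a flat module $Z$, call a
class in $H^1(\cI,Z)$ {\em flat} if it comes from a torsor over $\cO_0$ under
the corresponding group scheme. Maps of flat modules take flat classes to flat
classes. If $\cI$ acts trivially on $Z$, then the group scheme is constant and
the only flat class is zero.

The second is due to Fontaine and Laffaille \cite{FL}; see also
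\cite[\S 3.1]{BM}. Let $\cC_{[i,j]}$ be the category of finite modules that
are quotients of two stable lattices in a crystalline representation of $\cI$
with Hodge--Tate weights in $[i,j]$, where $\Q_p(1)$ has weight 1. It is
closed under direct sums and subquotients. If $Y\in\cC_{[i,j]}$ and
$Z\in\cC_{[i',j']}$ then $\Hom(Y,Z)\in\cC_{[i'-j,\,j'-i]}$. The category
$\cC_{[0,1]}$ consists of the flat modules of $p$-power order. For
$j-i\leq p-2$ there is an exact anti-equivalence, compatible with shrinking
the interval, between $\cC_{[i,j]}$ and the category of Fontaine--Laffaille
modules of finite length with filtration jumps in $[i,j]$. Maps of such
modules are strict for the filtrations. Since $3\leq p-2$, it follows that
\begin{equation}\label{FL}
\mbox{an object of $\cC_{[-1,2]}$ that is an extension of two flat modules is
flat.}
\end{equation}

For modules killed by $p$, the next result is close to Abrashkin's description
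of flat modules by their ramification \cite{Ab}. We need it for arbitrary
exponent, and our proof does not use ramification groups.

\begin{prop}\label{flat}
Let $Y$ and $Z$ be flat modules of $p$-power order, and let $G^0$ be the image
of $\cI$ in $\Aut(Y)$. Assume that $\cI$ acts on $Z$ through $G^0$ and that
$Z^{\cI}=0$. Then every class in $H^1(G^0,Z)\subseteq H^1(\cI,Z)$ is flat.
\end{prop}

\begin{proof}
Let $p^m$ kill $Z$. A class $\xi\in H^1(G^0,Z)$ defines an extension of
$G^0$-modules
\[
0\to Z\to\widetilde Z\to\Z/p^m\Z\to0 .
\]
It is enough to show that $\widetilde Z$ is flat, for then the fiber of its
group scheme over $1$ is a torsor with class $\xi$.

Choose $q=p^r$ so that the tame degree of $F_0(Y)/F_0$ divides $q-1$, and let
$\Gamma$ be the Galois group of $F_0(Y,p^{1/(q-1)})$ over $F_0$. Its wild
inertia subgroup $P$ acts faithfully on $Y$. A fundamental character of level
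$r$ identifies $\Gamma/P$ with $\Delta=\F_q^\times$, and we choose a splitting
$\Gamma=P\rtimes\Delta$. By Raynaud's description of the tame characters, we
can apply lemma~\ref{group} with $X=Y\oplus\widetilde Z$ and $X'=Y\oplus Z$.
Note that $Z$ has no non-zero $\Gamma$-submodule on which $\Delta$ acts
trivially, since the $p$-group $P$ would fix a non-zero element of it.

As $\tau$ kills $\Z/p^m\Z$, we have
$\fh\subseteq\End(Y)\oplus\Hom(\widetilde Z,Z)$. The elements of $\fh$ that
vanish on $X'$ form a $\Gamma$-submodule of $\Hom(\Z/p^m\Z,Z)=Z$. By the lemma
$\Delta$ acts trivially on this submodule, so it is zero. Thus $\fh$ embeds in
$\End(Y\oplus Z)$ and belongs to $\cC_{[-1,1]}$. Now consider the
$\Gamma$-equivariant map
\[
\widetilde Z\to\Hom(\fh,Z)\oplus\Z/p^m\Z,\qquad
z\mapsto\bigl((x\mapsto xz),\ z\bmod Z\bigr).
\]
Its kernel is a submodule of $Z$ killed by $\Theta$. So $\Delta$ acts
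trivially on the kernel, which is therefore zero. Hence
$\widetilde Z\in\cC_{[-1,2]}$, and $\widetilde Z$ is flat by (\ref{FL}).
\end{proof}

For the rest of this section $A$ and $\phi$ are defined over a completion $F$
of a number field, and we drop the subscript $v$. So $G=\Gal(F(M)/F)$, its
inertia subgroup is $G^0$, the groups $S$ and $U$ lie in $H^1(F,M)$, and
$R=\Hom_G(G^0,M^{G^0})$.

\begin{thm}\label{exact}
Let $F$ be unramified over $\Q_p$ with $p\geq5$, and let $A$ have good
reduction. Then $U/(U\cap S)\cong R$ for every isogeny $\phi$.
\end{thm}

\begin{proof}
Identify $\cI$ with the inertia subgroup of $\cG_F$. The isogeny extends to
the abelian schemes, so $M$ is a flat $\cI$-module. Torsors under an abelian
scheme over $\cO_0$ are trivial, so the flat classes in $H^1(\cI,M)$ are those
that come from $A'(F_0)$. They all come from $A'(F^{\unr})$, which is dense in
$A'(F_0)$ while $\phi A(F_0)$ is open. Moreover
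$H^1(\Gal(F^{\unr}/F),A(F^{\unr}))=0$ by \cite[I.3.8]{Mi}. Hence a class in
$H^1(F,M)$ lies in $S$ if and only if its restriction to $\cI$ is flat.

Let $M^{\rm con}\subseteq M_p$ be the group of points of the connected
component, and put $\overline M=M/M^{\rm con}$. Inertia acts trivially on
$\overline M$. By full faithfulness it acts non-trivially on every composition
factor of $M^{\rm con}$. So an $\cI$-submodule of $M$ whose composition
factors are all trivial injects into $\overline M$ and is fixed by $\cI$. It
follows that $M^{\cI}$ injects into $\overline M$, and that neither
$M^{\rm con}$ nor $M/M^{\cI}$ has a non-zero element fixed by $\cI$. Both are
$p$-groups, and $G^0$ acts faithfully on $M_p$. By proposition~\ref{flat} with
$Y=M_p$, all classes in $H^1(G^0,M^{\rm con})$ and in $H^1(G^0,M/M^{\cI})$ are
flat.

Let $\xi\in U$. Its restriction to $\cI$ lies in $H^1(G^0,M)$; let
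$\overline\xi$ be the image in $\Hom_G(G^0,\overline M)$. The image of
$\overline\xi$ in $\Hom(G^0,\overline M/M^{\cI})$ comes from
$H^1(G^0,M/M^{\cI})$, so it is flat and hence zero. Thus
$\xi\mapsto\overline\xi$ is a homomorphism from $U$ to $R$.

This homomorphism is onto. Indeed, $\Gal(F^{\unr}/F)$ has cohomological
dimension 1, so any $f\in R$ is the restriction of a class in
$H^1(F,M^{\cI})$. The image $\xi$ of that class in $H^1(F,M)$ lies in $U$ and
has $\overline\xi=f$.

If $\xi\in U\cap S$, then $\overline\xi$ is flat and so is zero. Conversely,
if $\overline\xi=0$, then the restriction of $\xi$ to $\cI$ comes from
$H^1(G^0,M^{\rm con})$. So it is flat and $\xi\in S$.
\end{proof}

\begin{prop}\label{computeR}
Keep the hypotheses of theorem~\ref{exact}. The $p$-primary part of $R$ is
trivial if $pM_p=0$ or if $A(F^{\unr})[p]=0$. If $A$ has ordinary reduction
and $M^{\rm con}$ has exponent $p^m>1$, it is isomorphic to
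$A(F)[\phi][p^{m-1}]$. In particular, $R\cong E(F)[p^{n-1}]$ for
multiplication by $p^n$ on an elliptic curve $E$.
\end{prop}

\begin{proof}
If $pM_p=0$, then by Fontaine's bound \cite[th\'eor\`eme A]{Fo} the
ramification groups of $G^0$, in the usual upper numbering, are trivial beyond
$1/(p-1)$. A cyclic extension of $F_0$ of degree $p$ has its break at a
positive integer, so $G^0$ has no quotient of order $p$. The case
$A(F^{\unr})[p]=0$ is clear, and it includes supersingular elliptic curves.

In the ordinary case $G^0$ acts on $M^{\rm con}$ through the cyclotomic
character $\chi$, which maps $G^0$ onto $(\Z/p^m\Z)^\times$. The kernel of
$\chi$ embeds in $\Hom(\overline M,M^{\rm con})$, where conjugation by $G^0$
is multiplication by $\chi$. So the kernel consists of commutators. The
largest abelian $p$-quotient of $G^0$ is therefore cyclic of order $p^{m-1}$,
and $G$ acts trivially on it.
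\end{proof}

\subsection{The remaining primes}

At the other primes we prove a bound rather than a formula. For potentially
good reduction, the group $H^1(\cG,V)$ in the next proof is in fact zero, by a
theorem of Coates, Sujatha and Wintenberger \cite{CSW}. We show instead, for
any reduction, that it comes from local points. Let $A^\vee$ be the dual of
$A$.

\begin{thm}\label{bounded}
Let $F$ be any completion of a number field. There is a positive integer $b$,
depending only on $A$ and $F$, such that $[U:U\cap S]$ divides $b$ for every
isogeny $\phi$. If $F$ is archimedean, $b$ is a power of $2$. If $F$ is
$p$-adic, every prime factor of $b$ divides $p\,\#A^\vee(F)_{\tors}$.
\end{thm}

\begin{proof}
The group $U/(U\cap S)$ embeds in $H^1(F,A)$, which is a finite 2-group if $F$
is archimedean. Let $F$ be $p$-adic. Then $H^1(F,A)$ is dual to $A^\vee(F)$ by
\cite[I.3.4]{Mi}, so its part prime to $p$ has order dividing
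$\#A^\vee(F)_{\tors}$. Put $\cG=\Gal(F^{\unr}(A_{\tors})/F)$. The $p$-primary
part of $U$ maps into $H^1(\cG,A[p^\infty])$. It is enough to show that this
group, which does not depend on $\phi$, has finite image in $H^1(F,A)$.

Being a subgroup of $H^1(F,A[p^\infty])$, it is cofinitely generated. So its
maximal divisible subgroup has finite index. That subgroup is the image of
$H^1(\cG,V)$, where $V=T_pA\otimes\Q_p$ \cite[proposition 2.3]{Ta}. A class
$\xi\in H^1(\cG,V)$ defines an extension
\[
0\to V\to\widetilde V\to\Q_p\to0 .
\]
By Bloch and Kato \cite[example 3.11]{BK}, the classes in $H^1(F,V)$ for which
$\widetilde V$ is de Rham form the subspace spanned by the Kummer image of
$A(F)$, and this subspace dies in $H^1(F,A)$. So it is enough to show that
$\widetilde V$ is de Rham.

For this we may replace $F$ by a finite extension and assume that $A$ is
semistable. Inertia then acts on $T_\ell A$ through a pro-$\ell$ group for
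each $\ell\neq p$. So the Galois group of $F^{\unr}(A_{\tors})$ over
$F^{\unr}(A[p^\infty])$ has order prime to $p$, and $\xi$ vanishes on it. The
Galois group of $F^{\unr}(A[p^\infty])$ over $F(A[p^\infty])$ is central in
$\Gal(F^{\unr}(A[p^\infty])/F)$, so on it $\xi$ is a homomorphism with values
in $V^{\cG_F}$. Now no open subgroup of $\cG_F$ fixes a non-zero vector of
$V$, because $A$ has finite torsion over each finite extension of $F$. Hence
$\cG_F$ acts on $\widetilde V$ through its image in $\Aut(V)$.

The Lie algebra $\mathfrak g\subseteq\End(V)$ of that image therefore acts on
$\widetilde V$ and maps it into $V$. As in proposition~\ref{flat} we get an
equivariant map $\widetilde V\to\Hom(\mathfrak g,V)\oplus\Q_p$. Its kernel
consists of vectors of $V$ that are fixed by an open subgroup, so it is
injective. Since $V$ is de Rham, so are $\mathfrak g$, $\Hom(\mathfrak g,V)$
and $\widetilde V$.
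\end{proof}

The other local index is bounded by Schaefer's method, which needs no
cohomological assumption for this purpose. For non-archimedean $F$, let
$\Tam(A)$ be the Tamagawa number of $A$. Let $|\phi'(0)|$ be the normalized
absolute value of the determinant of $\phi$ on the Lie algebras of the N\'eron
models.

\begin{lemma}\label{selmerside}
The index $[S:U\cap S]$ divides $|\phi'(0)|^{-1}\Tam(A')$ if $F$ is
non-archimedean, and divides $2^{2g}$ otherwise.
\end{lemma}

\begin{proof}
In the archimedean case $H^1(F,M)$ is a subquotient of $M$ killed by 2. In the
other case $U$ contains $H^1_{\unr}(F,M)$, which has order $\#A(F)[\phi]$. The
quotient of $H^1_{\unr}(F,M)$ by its intersection with $S$ embeds in
$H^1(\Gal(F^{\unr}/F),A(F^{\unr}))$, which has order $\Tam(A)$ by
\cite[I.3.8]{Mi}. Now use the formula
\[
\#S=|\phi'(0)|^{-1}\,\#A(F)[\phi]\,\Tam(A')/\Tam(A)
\]
of \cite[lemma 3.8]{Sc}, which holds for every isogeny.
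\end{proof}

\section{Global computations}
\label{global}

We return to the number field $K$. Let $\Sigma$ be the finite set of primes of
$K$ that are infinite, divide 6, ramify over $\Q$, or are of bad reduction for
$A$. Then
\[
R^\phi=\prod_{v\mid d,\ v\notin\Sigma}R_v,\qquad
R_v=\Hom_{G_v}\bigl(G_v^0,\;A(K_v^{\unr})[\phi]\bigr).
\]

\begin{thm}\label{main}
Let $A$ be an abelian variety over a number field $K$. There is a positive
integer $c$, depending only on $A$ and $K$, such that the following hold for
every isogeny $\phi:A\to A'$ defined over $K$. Here $d$ is the degree of
$\phi$ and $\omega$ is the number of distinct prime factors of $d$.
\begin{enumerate}
\item The kernel of $\res$ on $S^\phi$ has order at most $c$, and
$[\res S^\phi:I^\phi]\leq c\,d^{[K:\Q]/2}$.
\item The index $[C^\phi:I^\phi]$ divides $c^{\omega^2}\,\#R^\phi$.
\item If $d$ is prime to $c$, then $\res$ is injective and there is an exact
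sequence
\[
0\to I^\phi\to C^\phi\to R^\phi\to\Hom(D^\phi,\Q/\Z).
\]
\item For $v\notin\Sigma$, the order of $R_v$ divides an integer that depends
only on $A$ and $v$. If $A[\phi]$ has prime exponent, then $R^\phi=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $b_v$ be the integer of theorem~\ref{bounded} for $K_v$. Let $c_0$ be the
product of $n_0$, the Tamagawa numbers of $A$, the residue characteristics of
the finite primes in $\Sigma$, and the $b_v$ for $v\in\Sigma$. We take for $c$
a sufficiently high power of $c_0$.

The kernel in (1) is bounded by lemma~\ref{cohom}. By lemmas~\ref{reduce}
and~\ref{selmerside},
\begin{equation}\label{upper}
[\res S^\phi:I^\phi]\ \mbox{ divides }\
2^{2g[K:\Q]}\prod_{v\nmid\infty}|\phi'(0)|_v^{-1}\Tam_v(A').
\end{equation}
Pull-back by $\phi$ embeds the invariant $g$-forms on the N\'eron model of
$A'$ in those on the N\'eron model of $A$, with index
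$\prod_{v\nmid\infty}|\phi'(0)|_v^{-1}$. It multiplies the $L^2$-norm at each
complex embedding by $d^{1/2}$. Comparing Arakelov degrees gives Faltings'
isogeny formula
\[
\prod_{v\nmid\infty}|\phi'(0)|_v^{-1}
=d^{[K:\Q]/2}\exp\bigl([K:\Q](h(A)-h(A'))\bigr),
\]
where $h$ is the Faltings height over $K$. Only finitely many isomorphism
classes of abelian varieties over $K$ are $K$-isogenous to $A$ \cite{Fa,Za}.
So $h(A')$ and $\prod\Tam_v(A')$ take finitely many values, and (1) follows.

For $v\notin\Sigma$, the group $U_v/(U_v\cap S_v)$ is trivial if $v\nmid d$,
and is isomorphic to $R_v$ by theorem~\ref{exact} if $v\mid d$. For
$v\in\Sigma$ its order divides $b_v$. So lemmas~\ref{reduce} and~\ref{cohom}
show that $[C^\phi:I^\phi]$ divides
$n_0^{k_0\omega^2}\,\#R^\phi\prod_{v\in\Sigma}b_v$. This proves (2), the case
$\omega=0$ being trivial.

If $d$ is prime to $c$, then $H^1(G,M)$, $H^2(G,M)$ and the groups
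$U_v/(U_v\cap S_v)$ for $v\in\Sigma$ are killed by both $d$ and $c$. So they
vanish, and (3) is the exact sequence of lemma~\ref{reduce}. Finally, (4)
follows from theorems~\ref{exact} and~\ref{bounded} and from
proposition~\ref{computeR}.
\end{proof}

\section{The $n$-map}
\label{nmap}

When $\phi$ is multiplication by $n$ we write $S^n$, $C^n$ and so on. If
$\ell$ is a prime dividing $n$, then $L$ contains $\mu_\ell$, as one sees from
the Weil pairing attached to a polarization that is not divisible by $\ell$.
In this section $c$ is the integer constructed in the proof of
theorem~\ref{main}.

\subsection{The groups $C^p$ and $C^{p^n}$}

\begin{cor}\label{cor}
Let $A$ be an abelian variety of dimension $g$ over a number field $K$.
\begin{enumerate}
\item For every prime $p\nmid c$, restriction identifies $C^p$ with a subspace
of $S^p$ of codimension at most $g[K:\Q]$.
\item Let $p$ be any prime and let $s$ be the corank of the $p^\infty$-Selmer
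group of $A$. Then $[C^{p^n}:I^{p^n}]$ is bounded, and
\[
p^{(s-g[K:\Q])n}\ll\#C^{p^n}\ll p^{sn}
\]
with constants independent of $n$.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (3) and (4) of theorem~\ref{main} give $C^p=I^p$, and (\ref{upper})
bounds the codimension. The second statement follows from parts (1), (2) and
(4), since $\#S^{p^n}/p^{sn}$ is bounded above and away from zero.
\end{proof}

For instance, if $A(K)$ and the Shafarevich--Tate group of $A$ are finite,
then for all large $p$ no non-zero submodule of $A[p]$ is a Galois-equivariant
quotient of the class group of $K(A[p])$.

The exponent of $d$ in theorem~\ref{main}(1) cannot be lowered in general.
Take an elliptic curve $E$ over $\Q$ of positive rank with good supersingular
reduction at $p\geq5$, such as $Y^2=X^3-2$ with $p=5$, and let $\phi=[p^n]$.
At $v=p$ the inertia group $G_v^0$ contains $-1$, so $U_v=0$. Then
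$[\res S^\phi:I^\phi]$ is at least the order of the image of $E(\Q)$ in
$E(\Q_p)/p^nE(\Q_p)$, which is $\gg p^n=d^{1/2}$.

\subsection{Examples}

\noindent
Example I: {\em For every $A$, the injection of $C^\phi/I^\phi$ into $R^\phi$
can be an isomorphism of arbitrarily large groups}

\medskip
This is a form of genus theory. Let $p\nmid c$. There are finitely many
classes in $H^1(K,A^\vee[p])$ that are unramified outside $\Sigma$ and the
primes above $p$. Let $K'$ be a finite Galois extension of $\Q$ that contains
$K(A[p])$ and splits all of them. Choose a prime $\ell$ that splits completely
in $K'$ and does not divide $pc\,\#{\rm GL}_{2g}(\F_p)$. Then
$\ell\equiv1\pmod p$. Let $\phi=[p\ell]$.

If $v\mid p$, then $G_v^0$ embeds in ${\rm GL}_{2g}(\F_p)$, so $R_v$ has no
$\ell$-part. It has no $p$-part by proposition~\ref{computeR}. If $v\mid\ell$,
the same proposition shows that $R_v$ has no $\ell$-part. In this case
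$K_v=\Q_\ell$ and $G_v$ acts trivially on $A[p]$. The group $G_v^0$ has
exactly one quotient of order $p$. It comes from $\Q_\ell(\mu_\ell)$, so $G_v$
acts trivially on it and $R_v\cong A[p]$. Hence
$R^\phi\cong(\Z/p\Z)^{2g[K:\Q]}$.

For $v\notin\Sigma$ with $v\nmid p$, the $p$-primary part of $U_v\cap S_v$ is
$H^1_{\unr}(K_v,A[p])$. So the classes in the $p$-primary part of $D^\phi$ are
unramified at these primes. They are therefore split by $K'$ and vanish at
every $v\mid\ell$. Thus the last map in theorem~\ref{main}(3) is zero, and
\[
C^{p\ell}/I^{p\ell}\cong R^{p\ell}\cong(\Z/p\Z)^{2g[K:\Q]} .
\]
As $p$ is arbitrary, $[C^\phi:I^\phi]$ is unbounded, even among isogenies with
$\omega=2$ and $H^1(G,M)=H^2(G,M)=0$.

\bigskip
\noindent
Example II: {\em A trivial Selmer group with $C^p=0$ and $C^{p^2}\neq0$}

\medskip
Let $E$ be an elliptic curve over $\Q$ with good reduction at $p\geq5$.
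Suppose that $S^p=0$, that $E(\Q_\ell)[p]=0$ for each bad prime $\ell$, and
that some element of $\cG_\Q$ acts on $T_pE$ as a scalar not congruent to 1
modulo $p$. The last two conditions hold for all large $p$. We claim that
\begin{equation}\label{anom}
C^p=0\qquad\mbox{and}\qquad C^{p^n}\cong E(\Q_p)[p]\quad\mbox{for all }n\geq2 .
\end{equation}

Let $\phi=[p^n]$. Since $S^p=0$ we have $E(\Q)[p]=0$ and $S^{p^n}=0$. The
groups $H^1(G,M)$ and $H^2(G,M)$ vanish, and so does $H^1(\Q_v,M)$ when $v$ is
bad or infinite. By lemma~\ref{reduce}, theorem~\ref{exact} and
proposition~\ref{computeR}, the group $C^{p^n}$ embeds in $E(\Q_p)[p^{n-1}]$.
The group $E(\Q_p)[p^\infty]$ injects into $E(\F_p)$ and so has order 1 or
$p$. It remains to find a non-zero element of $C^{p^n}$ when this order is $p$
and $n\geq2$. We use a parity argument for Lagrangian subspaces, in the manner
of Klagsbrun, Mazur and Rubin \cite{KMR}.

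In this case $E[p]\cong\Z/p\Z\oplus\mu_p$ over $\Q_p$, and the Tate pairing
makes $H^1(\Q_p,E[p])$ a non-degenerate quadratic space of dimension 4. It has
the following three maximal isotropic subspaces: the Kummer image $X_1$, the
subspace $X_2=H^1(\Q_p,\Z/p\Z)$ and, by Poitou--Tate duality, the image $X_3$
of the global classes that satisfy the Selmer conditions away from $p$. Such
subspaces fall into two families, and two of them are in the same family
exactly when their intersection has even dimension. Now $X_1\cap X_3=0$
because $S^p=0$, while $X_1\cap X_2$ is the line of unramified homomorphisms.
So $X_2\cap X_3\neq0$.

We get a non-zero class in $H^1(\Q,E[p])$ that is unramified away from $p$ and
restricts into $X_2$ at $p$. Every character of $\cG_{\Q_p}$ of order $p$
becomes unramified over $\Q_p(\mu_{p^2})$. So for $n\geq2$ the image of this
class in $H^1(\Q,E[p^n])$ is a non-zero element of $U^{p^n}\cong C^{p^n}$.
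This proves (\ref{anom}).

Take $E:Y^2=X^3-16$, of conductor 432, and $p=7$. This curve has analytic rank
0, trivial torsion, and Shafarevich--Tate group of analytic order 1 \cite{Cr}.
So $S^7=0$ by Rubin's theorem \cite{Ru}. The reduction at 2 and 3 is additive,
so there is no local 7-torsion there. Complex multiplication by
$\Q(\sqrt{-3})$ splits $T_7E$ into two lines, and the inertia groups of the
two primes above 7 generate all the diagonal matrices. Finally
$\#E(\F_7)=7$, so the same splitting gives $E(\Q_7)[7]\cong\Z/7\Z$. Hence
$C^7=0$ and $C^{7^n}\cong\Z/7\Z$ for $n\geq2$, although $S^{7^n}=0$ and 7
divides no Tamagawa number.

\bigskip
\noindent
Example III: {\em The exponent $\omega^2$ cannot be replaced by $o(\omega^2)$}

\medskip
Suppose that $A(K)$ has a point of order 2. Choose distinct primes
$\ell_1,\ldots,\ell_k$ that are congruent to 1 modulo 4 and are quadratic
residues of one another. Let $\phi=[2\ell_1\cdots\ell_k]$, so that
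$\omega=k+1$. The field $L$ is totally complex and contains
$K_0=\Q(\sqrt{\ell_1},\ldots,\sqrt{\ell_k})$.

By the theorem of R\'edei and Reichardt \cite{RR}, for $i<j$ the field
$\Q(\sqrt{\ell_i},\sqrt{\ell_j})$ has a quadratic extension that is unramified
at all finite primes and is dihedral over $\Q$. It defines a
$\cG_\Q$-invariant homomorphism $f_{ij}:\cG_{K_0}\to\Z/2\Z$. Let
$\sigma_i\in\cG_\Q$ move $\sqrt{\ell_i}$ and fix the other square roots. For
$s<t$, the value of $f_{ij}$ on the commutator of $\sigma_s$ and $\sigma_t$ is
non-zero exactly when $(s,t)=(i,j)$. So the $f_{ij}$ span a space of dimension
$k(k-1)/2$.

Restricting to $\cG_L$ and embedding $\Z/2\Z$ in $A(K)[2]$ maps this space to
$C^\phi$. The kernel has order at most
$[K:\Q]\,\#\Hom(\Gal(L/KK_0),\Z/2\Z)$. This is $2^{O(k)}$, since as in the
proof of lemma~\ref{cohom} every 2-subgroup of $G$ has a subnormal series with
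$O(k)$ quotients, all cyclic. The 2-primary part of $I^\phi$ has order at most
$\#S^2$. So
\[
{\rm ord}_2\,[C^\phi:I^\phi]\geq k^2/2-O(k).
\]
On the other hand, tame inertia groups are cyclic, so the 2-primary part of
each factor of $R^\phi$ embeds in $A[2]$. Thus
${\rm ord}_2\,\#R^\phi\leq2g[K:\Q]k$, and the power of $c$ in
theorem~\ref{main}(2) must grow quadratically with $\omega$.

\end{document}
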